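# A short proof of the Han–Marcus–Wu theorem on spoke graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Marcus and Wu determined when the standard factor code on a spoke graph restricts to a finite-to-one, onto code on a subshift of finite type. Their proof uses the degree theory of finite-to-one codes. We give a short proof from the definitions, based on one minimal choice and one cut-and-paste argument. A separate final section gives a counterexample to their conjecture on Markov measures.

## 1. The theorem and its history

A *spoke graph* $G$ is a finite directed graph without multiple edges, made of spokes that meet only at a central vertex $B$. There are two kinds of spoke.

- A *regular* spoke $i\in T_1$ consists of a simple path $\gamma_i^+$ from $B$ to a vertex $B_i'\ne B$, a simple cycle $C_i$ through $B_i'$, and a simple path $\gamma_i^-$ from $B_i'$ to $B$. These three pieces are otherwise disjoint.
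- A *degenerate* spoke is a simple cycle through $B$.

Let $X$ be the vertex shift of $G$. The *standard factor code* $\phi$ replaces $B$ by $1$ and every other vertex by $0$. Put $Y=\phi(X)$. For $i\in T_1$, with path lengths counted in edges, put

$$d_i=|C_i|,\qquad m_i=|\gamma_i^+|+|\gamma_i^-|-1,\qquad K_i=m_i+d_i\mathbb Z .$$

In [HMW] the sets $K_i$ are reduced modulo the least common multiple of the $d_i$. This affects neither unions nor disjointness.

We use the terminology of [LM], and SFT means shift of finite type. A point of a shift is *doubly transitive* if every word of the shift occurs in it infinitely often in both directions. Every irreducible shift has such points, and factor codes send them to such points. A factor code is *finite-to-one* if its fibres have bounded size. It is *almost invertible*, or of degree one, if every doubly transitive point of its image has exactly one preimage.

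**Theorem 1** ([HMW, Theorem 8.1]). *The following are equivalent.*

1. *There is $W\subseteq T_1$ such that the sets $K_i$, $i\in W$, are pairwise disjoint and $\bigcup_{i\in W}K_i=\bigcup_{i\in T_1}K_i$.*
2. *There is an irreducible SFT $Z\subseteq X$ such that $\phi|_Z$ is almost invertible and onto $Y$.*
3. *There is an irreducible SFT $Z\subseteq X$ such that $\phi|_Z$ is finite-to-one and onto $Y$.*

*The word "irreducible" may be omitted from (2) and (3).*

**Previous work.** Marcus, Petersen and Williams [MPW] showed that a finite-to-one, onto restriction always exists if $Z$ is only required to be sofic. They also gave a spoke graph for which no SFT works. Theorem 1 is due to Han, Marcus and Wu, and theirs is the only proof I know of. Their separate results on one-to-one restrictions are not treated here.

Their proof of (3)⇒(1) uses the degree of $\phi|_Z$, a magic word, the permutation theorem for preimages of magic words, and the characterization of finite-to-one codes by diamonds [LM, 9.1.12, 9.1.9, 8.1.16]. For (1)⇒(2) they build an auxiliary graph, prove that its vertex shift embeds in $X$, and compute a degree. For (2)⇒(3) they cite [LM, 9.2.2].

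**What is new.** The proof below uses none of these results and no lemma of [HMW].

- One direct argument derives (1) from either (2) or (3). It follows lifts from a single state, so there is no family of preimages to count or permute. This is the main simplification.
- For the converse, an explicit list of forbidden words replaces the auxiliary graph and the embedding. It gives (2) and (3) together.

Two ideas are retained from [HMW]: finding $W$ among the spokes usable in a fixed context, and supplementing the spokes of $W$ by finitely many loops. The minimal choice in Step 1 is a version of the classical device for finding synchronizing and magic words. The lifting property it produces is related to the semi-openness of factor codes studied in [AJ].

## 2. Proof of Theorem 1

An *excursion* is a possibly empty word $e$, not containing $B$, such that $BeB$ is a path in $G$. Its length is its number of symbols. Let $S$ be the set of lengths of excursions.

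A degenerate spoke has just one excursion. The excursions in a regular spoke $i$ have the form $g_ic_i^kh_i$, $k\ge0$, where $g_i,h_i$ are fixed words and $c_i$ lists the vertices of $C_i$. Their lengths are $m_i+kd_i$. Hence:

> **(E)** For all large $n$, there is one excursion of length $n$ in each regular spoke $i$ with $n\in K_i$, and there are no others.

### Each of (2) and (3) implies (1)

Let $Z$ be as in (2) or (3), and fix a doubly transitive point $z\in Z$. In either case, $\phi(z)$ has only finitely many preimages in $Z$.

Choose $L\ge1$ such that a sequence belongs to $Z$ whenever all its subwords of length $L+1$ occur in $Z$. A *state* is a word of $Z$ of length $L$. A state $p$ *reads* a finite or right-infinite word $y$ if $px$ occurs in a point of $Z$ for some $x$ with $\phi(x)=y$.

**Step 1. A minimal choice.** Among the words of $Y$ beginning with $1$, choose a word $v$ read by the fewest states. A state that reads a right extension of $v$ also reads $v$. By minimality, every finite word of $Y$ beginning with $v$ is therefore read by exactly the same states as $v$. So we may lengthen $v$ to end in $1$, and compactness of $Z$ gives:

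> **(∗)** A state that reads $v$ reads every finite or right-infinite word of $Y$ beginning with $v$.

Since $\phi(Z)=Y$, some state $p$ reads $v$. Fix it. Call an excursion $e$ *good* if

$$paeb\ \text{ occurs in } Z\quad\text{for some words } a,b \text{ with } \phi(a)=\phi(b)=v .$$

**Step 2. There is exactly one good excursion of each length $n\in S$.**

A path with image $v$ begins and ends at $B$, so $v0^nv$ is a word of $Y$. By (∗), $p$ reads this word. This gives a good excursion of length $n$.

Suppose that $e\ne e'$ are good excursions of length $n$, witnessed by $paeb$ and $pa'e'b'$. Let $q$ be the state formed by the last $L$ symbols of $pa'e'$. It reads $v$, because $qb'$ occurs in $Z$.

At any occurrence of $paeb$ in $z$, write

$$z=z^-\,p\,a\,e\,z^+ ,$$

where $z^+$ begins with $b$. Then $\phi(z^+)$ begins with $v$. By (∗), there is a right-infinite word $x^+$ such that $qx^+$ occurs in $Z$ and $\phi(x^+)=\phi(z^+)$. Put

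$$z'=z^-\,p\,a'e'\,x^+ ,$$

keeping $z^-p$ in its original position. Every subword of $z'$ of length $L+1$ lies in $z^-p$, in $pa'e'$, or in $qx^+$. Thus $z'\in Z$, and $\phi(z')=\phi(z)$.

Since $e\neq e'$, the points $z'$ and $z$ differ, and their leftmost disagreement lies inside the chosen occurrence. Disjoint occurrences therefore give distinct points $z'$. But $z$ contains infinitely many disjoint occurrences of $paeb$. So $\phi(z)$ has infinitely many preimages in $Z$, a contradiction.

**Step 3. For long excursions, goodness depends only on the spoke.**

For fixed half-infinite words $u^-$ and $u^+$, the sequences $u^-c_i^ku^+$ with $k\ge L+1$ all have the same subwords of length $L+1$. Hence either all the excursions $g_ic_i^kh_i$ with $k\ge L+1$ are good, or none is. Let $W$ be the set of $i\in T_1$ for which they are all good.

By (E) and Step 2, every large $n\in\bigcup_{i\in T_1}K_i$ lies in $K_i$ for exactly one $i\in W$. The sets $K_i$ have a common period, so the same holds for every $n$ in the union. This is (1).

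### Condition (1) implies both (2) and (3)

Select all excursions in the spokes of $W$. By (1) and (E), their lengths are distinct and include all but finitely many elements of $S$. Select one more excursion for each missing length, and let $N\ge1$ exceed all the missing lengths. Exactly one excursion of each length in $S$ is now selected.

Call a vertex *outer* if it is not $B$ and lies on no spoke of $W$. Define an SFT $Z\subseteq X$ by forbidding the following finitely many words:

- all words consisting of $N$ outer vertices;
- all words $BeB$ with $e$ an unselected excursion of length less than $N$.

An unselected excursion $e$ consists of outer vertices, so one of these rules excludes $BeB$, whatever its length. On the other hand, every bi-infinite concatenation of words $Be$ with $e$ selected belongs to $Z$.

*The restriction is onto.* Every word of $X$ lies in a path $Be_1B\cdots e_rB$. Replacing each excursion $e_j$ by the selected one of the same length gives a word of $Z$ with the same image. The subshifts $\phi(Z)$ and $Y$ thus have the same words, so they are equal.

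*The shift $Z$ is irreducible.* Given a word in a point of $Z$, extend it at each end until it reaches $B$. From an outer vertex, do this by following the given point. From a vertex on a spoke of $W$, follow that spoke to $B$. The resulting path uses only selected excursions. Any two such paths can be joined at $B$ to form a word of $Z$.

*The restriction is almost invertible.* Between any two $1$'s of a point $y\in Y$, a preimage in $Z$ is determined, because there is only one selected excursion of each length. So every doubly transitive $y$ has exactly one preimage.

*The restriction is finite-to-one.* After the last $1$ of $y$, if there is one, a preimage follows some $\gamma_i^+$ and then circles $C_i$ forever. This tail is determined by $i$. Likewise, the tail before a first $1$ is determined by its spoke. A preimage of $0^\infty$ stays on one cycle $C_i$ and is determined by its vertex at time $0$. Thus every fibre has at most $|V(G)|^2$ points, where $V(G)$ is the vertex set.

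### Omitting irreducibility

Let $Z\subseteq X$ be any SFT with $\phi(Z)=Y$. Represent it by the finite graph whose vertices and edges are its words of lengths $L$ and $L+1$, with $L$ chosen as above. A preimage of a doubly transitive point of $Y$ eventually stays in one strongly connected component. That component defines an irreducible SFT $Z'\subseteq Z$ whose image contains every word of $Y$, so $\phi(Z')=Y$. If $\phi|_Z$ is finite-to-one or almost invertible, then so is $\phi|_{Z'}$. ∎

## 3. A counterexample to the Markov measure conjecture

This section is not needed for Theorem 1. Conjecture 9.1 of [HMW] asserts that (3) holds whenever some stationary Markov measure on $X$ maps to the measure of maximal entropy $\mu_0$ of $Y$.

We use the standard description of $\mu_0$ for a gap shift, recalled in [HMW, §2]. Let $\lambda>0$ satisfy $\sum_{n\in S}\lambda^{-n-1}=1$. Then $\mu_0$ is the stationary renewal measure in which the numbers of $0$'s between successive $1$'s are independent and equal $n\in S$ with probability $\lambda^{-n-1}$.

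**Proposition 2.** *There is a spoke graph for which (3) fails, although a fully supported stationary first-order Markov measure on $X$ maps to $\mu_0$.*

The construction is modelled on Choi's example of an exact double cover of $\mathbb Z$ that does not split into two exact covers; see [PZ].

*Proof.* Consider the residue classes

$$A_1=1+2\mathbb Z,\quad A_2=3\mathbb Z,\quad A_3=10\mathbb Z,\quad A_4=2+6\mathbb Z,\quad A_5=2+15\mathbb Z .$$

Cyclically consecutive classes meet, at $3,0,20,2,17$ respectively. Every other pair is disjoint, as one sees modulo $2$, $3$ or $5$. In particular, no integer lies in three of the classes.

Add to this family each class modulo $30$ that lies in exactly one $A_j$. Every integer in the union is now covered exactly twice. Realize each class of the enlarged family by a regular spoke, with $d_i$ its modulus and $m_i$ its least positive element. Then every $n\in S$ is the length of exactly two excursions.

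A set $W$ as in (1) would contain exactly one of each two cyclically consecutive classes $A_j$. This is impossible because five is odd. By Theorem 1, (3) fails.

Here $\lambda>1$. Define a Markov chain on $G$ as follows. From $B$, enter spoke $i$ with probability

$$\frac{\lambda^{-m_i-1}}{2(1-\lambda^{-d_i})}=\frac12\sum_{k\ge0}\lambda^{-(m_i+kd_i)-1}.$$

These probabilities sum to $1$, since each $n\in S$ is counted twice. At $B_i'$, follow $C_i$ with probability $\lambda^{-d_i}$, and otherwise follow $\gamma_i^-$. All other transitions are forced.

The chain is irreducible and every edge has positive probability. Its successive excursions are independent, and each excursion of length $n$ has probability $\frac12\lambda^{-n-1}$. Each length $n\in S$ therefore has probability $\lambda^{-n-1}$, so the stationary chain maps to $\mu_0$. ∎

*Remark.* Proposition 9.6(c) of [HMW] treats the case where two subfamilies $E_1,E_2$, each pairwise disjoint, together cover $\bigcup K_i$. Its proof uses the stronger assumption $E_1\cup E_2=P$, in the notation there. Our example shows that the weaker assumption does not suffice, since $\{A_1,A_3\}$ and $\{A_2,A_4\}$ together cover the union.
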